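# A short proof of the existence and stability of smooth non-isentropic Euler implosions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Shkoller and Vicol constructed smooth self-similar implosions for the full compressible Euler equations. They proved that these are stable in radial symmetry, and stable with finite codimension without symmetry. We give a short, self-contained proof of all three results. The profiles come from one sign identity, and the spectrum from one $2\times2$ matrix. Both stability theorems follow from one weighted estimate, without modulation. The proof covers every $\gamma>1$ and gives the exact codimension for every profile.

## 1. Introduction

We consider the Euler equations in $\mathbb R^d$:
$$\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad \rho(\partial_t+u\cdot\nabla)u+\nabla p=0,\qquad (\partial_t+u\cdot\nabla)p+\gamma p\operatorname{div}u=0. \tag{1}$$

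**Known results.** Guderley [G] found imploding shocks. Merle, Raphaël, Rodnianski and Szeftel [MRRS] found smooth isentropic implosions. Chen, Shkoller and Vicol [CSV] discovered smooth non-isentropic implosions, whose pressure vanishes at the centre. For $d\le3$ and $1<\gamma\le2d+1$ they proved three main theorems.

1. For each $N\ge1$ there is an analytic self-similar profile with explicit exponents and outgoing wave speeds [CSV, Theorem 1.7].
2. The profile is stable under radial perturbations that keep $p(0)=0$ and satisfy $3(N-1)$ further conditions [CSV, Theorem 1.8].
3. Without symmetry it is stable with codimension at most $C(d)N^d$. For $N=1$ the codimension is $11,18,5,7,1$ in five distinguished cases [CSV, Theorem 1.10 and Remark 1.12].

I know of no other proof of these theorems. The sequel [CCSV] quotes the first one.

**What is new.** We reprove the three theorems without using any result of [CSV]. There are four simplifications.

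* The global profile is controlled by identity (10), whose terms are visibly positive. No upper bound on $\gamma$ or $d$ is needed.
* Spherical harmonics give the whole spectrum at the origin in closed form. This replaces the overdetermined derivative systems, Routh–Hurwitz computations and Gershgorin bounds of [CSV]. It gives the exact codimension for all $\gamma$ and $N$. It also confines the obstructions to order $2N-1$, where [CSV] has $(18d)^2N$ in general.
* One rescaling of the initial data replaces all modulation functions.
* In logarithmic variables, all derivatives of the perturbation satisfy one symmetric system. A single weight then treats both the radial and the general case, and $14N$ Taylor orders suffice in both.

The strategy of subtracting a Taylor polynomial and using a singular weight with outgoing speeds is that of [CSV]; see also [CH]. Separating perturbations of homologous flows by spherical harmonics is classical; see, for example, [B]. In the non-radial case our norm uses logarithms where [CSV] uses relative errors. Section 6 compares the statements.

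**Standard tools.** We use the following textbook facts.

* **(T1)** At an equilibrium of a smooth vector field, the nearby orbits converging exponentially form a local $C^1$ manifold tangent to the stable subspace. On it, the distance to the equilibrium is at most $C_\lambda e^{-\lambda\tau}$ times the initial distance, for every $\lambda<\lambda_*$. Here $\lambda_*$ is the distance of the stable eigenvalues from the imaginary axis [Ha, Ch. IX].
* **(T2)** The separatrices of an analytic planar saddle are analytic. An analytic vector field whose linear part is a nonzero multiple of the identity is analytically linearizable [IY, §§5, 7].
* **(T3)** Quasilinear symmetrizable hyperbolic systems are locally well posed in $H^k$ for $k>d/2+1$. Strictly hyperbolic systems in one variable are locally well posed in $C^1$. The existence time depends only on the norm and on a compact set containing the values. Solutions are unique in domains of determinacy, and higher regularity persists. We also use the Sobolev and Moser inequalities. See [M, Ch. 2] and [Hö, Ch. IV].

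## 2. Statement of the results

Put
$$\alpha=\tfrac{\gamma-1}2,\qquad \omega=\alpha d,\qquad m=\tfrac1{1+\omega},\qquad c_0^2=\tfrac{\gamma\omega}2,$$
$$f(r)=r(r+\omega-1),\qquad \mu_n=\tfrac\gamma2(n+2)(n+d)+2-d.$$
Then $\omega\mu_n=c_0^2n(n+d+2)+2\omega(1+\omega)$. Let $\kappa=\kappa_N$ be the positive root of $f(2N\kappa)=\omega\mu_{2N}$:
$$\kappa=\frac{1-\omega}{4N}+\sqrt{\frac{\gamma\omega}2+\frac{\gamma\omega(d+2)}{4N}+\frac{\omega(1+\omega)}{2N^2}+\frac{(1-\omega)^2}{16N^2}}. \tag{2}$$
Set $\beta=\kappa+1$ and $b=(1+\omega)/\beta$. The exponents of [CSV] are $\mathsf c_r=m\beta=1/b$ and $\mathsf c_b=m\kappa$.

For $-1\le t<0$ let $\tau=-m\log(-t)$ and $y=e^{\beta\tau}x$, and write
$$\rho=e^{d\tau}\varrho,\qquad u=\tfrac m{-t}\,e^{-\beta\tau}U,\qquad p=\tfrac{m^2}{t^2}\,e^{(d-2\beta)\tau}P.$$
With $D=\partial_\tau+(\beta y+U)\cdot\nabla$, system (1) becomes
$$\begin{gathered}D\varrho+\varrho(\operatorname{div}U+d)=0,\qquad DU+(\omega-\kappa)U+\nabla P/\varrho=0,\\ DP+\big(\gamma(\operatorname{div}U+d)-2\kappa\big)P=0.\end{gathered} \tag{3}$$

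Away from the origin, let $R=|y|$, $s=\log R$, $\theta=y/R$, $Z=R\nabla$ and $\langle y\rangle=\max(1,R)$. Define $W=(\pi,v,\sigma)$ and the normalized sound speed $c$ by
$$U=Rv,\qquad \varrho=e^{\pi-\sigma},\qquad P=\tfrac1\gamma R^2e^{\gamma\pi},\qquad c^2=e^{2\alpha\pi+\sigma}.$$
Then $D=\partial_\tau+(\beta\theta+v)\cdot Z$, and (3) reads
$$\begin{aligned}
&D\pi+Z\cdot v+\theta\cdot v+d+\tfrac2\gamma(1+\theta\cdot v)=0,\\
&Dv+(1+\omega+\theta\cdot v)v+c^2\big(Z\pi+\tfrac2\gamma\theta\big)=0,\\
&D\sigma+\tfrac2\gamma(1+\theta\cdot v)=0.
\end{aligned}\tag{4}$$
In particular,
$$D\log c=-(1+\omega)-\alpha Z\cdot v-(1+\alpha)\,\theta\cdot v. \tag{5}$$
The *affine state* $v=-\theta$, $c=c_0$, with $\pi$ and $\sigma$ constant, is a steady solution.

**Theorem A (profiles).** *Let $d\ge1$, $\gamma>1$ and $N\ge1$. Given $\sigma_0\in\mathbb R$ and $\xi_N>0$, system (4) has exactly one steady radial solution $\bar W=(\bar\pi,(\xi-1)\theta,\bar\sigma)$ that is analytic in $R\in[0,\infty)$, with $\bar\sigma(0)=\sigma_0$ and $\xi\sim\xi_NR^{2N}$ at $0$. It has the following properties.*

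1. *Near $0$, the functions $\bar\pi,\xi,\bar\sigma$ are convergent power series in $R^{2N}$, and $\bar c(0)=c_0$.*
2. *Near $\infty$, the functions $R^b(\xi-1)$, $R^b\bar c$ and $R^{1/\beta}e^{\gamma\bar\sigma/2}$ are convergent power series in $R^{-b}$. The last two have positive limits.*
3. *The function $\bar c$ is strictly decreasing, and all waves are outgoing:*
$$\beta+\theta\cdot\bar v-\bar c\ \ge\ \kappa-c_0\ \ge\ \frac{1+\omega}{4N}. \tag{6}$$

Fix such a profile. In Theorems B and C we take $d\le3$ and any $\gamma>1$.

**Jets.** An *$M$-jet* is a triple of polynomials $j=(\varrho,U,P)$, of degrees at most $M$, $M+1$, $M+2$, with $U(0)=0$, $P(0)=0$ and $\nabla P(0)=0$. Its part of *order $n$* consists of the terms of degrees $n$, $n+1$, $n+2$ respectively. Taylor expansion of (3) gives a closed ODE on $M$-jets with $\varrho(0)>0$ (see §4). The jet $\bar j$ of the profile is an equilibrium. Let $\mathcal S$ be its stable manifold, and let $\lambda_*$ be as in (T1).

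The scalings $g=(g_1,g_2,g_3)\in(0,\infty)^3$ of (1) act on data and on jets by
$$g\cdot(\varrho,U,P)(y)=\big(g_1\varrho,\ g_2g_3^{-1}U,\ g_1g_2^2g_3^{-2}P\big)(g_3y).$$
If the scaled data implode at $t=0$, then the original data implode at $t_*=g_2-1$. Let $\mathcal M$ be the germ at $\bar j$ of the set $\{g^{-1}j:\ j\in\mathcal S,\ g\text{ near }1\}$.

**Theorem B (compatibility conditions).** *Let $M\ge2N$. Then $\mathcal M$ is a $C^1$ manifold of codimension*
$$\mathfrak u=-2+\sum_{n=0}^{2N-1}\#\{\text{roots of }\Pi_n\text{ with real part}\ge n\kappa\}\ \le\ C(d)N^d. \tag{7}$$
*Here $\Pi_n$ is the explicit polynomial (13), and roots are counted with multiplicity. Moreover:*

1. *Membership in $\mathcal M$ depends only on the orders $\le2N-1$. If $j\in\mathcal M$, then $gj\in\mathcal S$ for some $g$ with $|g-1|\le C|(j-\bar j)_{\le2N}|$.*
2. *$\mathcal M$ contains every radial jet near $\bar j$ without terms of orders $2,4,\dots,2N-2$. For these jets, $\lambda_*$ may be replaced by $\min\{2\omega,\ 2N\kappa,\ (2N+2)(\kappa_N-\kappa_{N+1})\}$.*
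3. *For $N=1$ and $(d,\gamma)=(3,\frac53),(3,\frac75),(2,2),(2,\frac53)$, we have $\mathfrak u=11,18,5,7$. For $N=d=1$ we have $\mathfrak u=1$.*

**Norms.** Let $\Gamma$ range over $\partial_s$ and the infinitesimal rotations, which act on $v$ by Lie derivative. These operators span the tangent spaces of the cylinder $\mathbb R_s\times S^{d-1}$. They commute with $Z$, annihilate $\theta$, and obey the Leibniz rule. We treat two settings together:

* **(R)** radial data, $C^1$ for $R>0$, with $k=1$ and $\mathcal X=L^\infty$;
* **(G)** general data, with any $k\ge4$ and $\mathcal X=L^2(ds\,d\theta)$.

Fix a smooth radial cutoff $\chi$, supported in $R<1$ and equal to $1$ near $0$. Let $W[j]$ denote the fields $(\bar\varrho,\bar U,\bar P)+\chi\,(j-\bar j)$, written in the variables $(\pi,v,\sigma)$. For $w=W-W[j]=(\tilde\pi,\tilde v,\tilde\sigma)$, with $c$ the sound speed of $W$, put
$$|w|_i=\sum_{|I|\le i}\big(|\Gamma^I\tilde\pi|+c^{-1}|\Gamma^I\tilde v|+|\Gamma^I\tilde\sigma|\big),$$
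$$\|w\|_\delta=\big\|\,(R^{-M}\mathbf 1_{R\le1}+R^{-\delta}\mathbf 1_{R>1})\,|w|_k\big\|_{\mathcal X}.$$

**Theorem C (stability).** *In either setting, fix $M\ge14N$, $A\ge1$, $0<\eta\le b$, $0<\delta\le\eta/(8k)$, $\delta'\ge\delta$ and $0<\lambda<\min\{\lambda_*,\beta\delta',\frac{1+\omega}2\}$. Suppose that $j\in\mathcal M$, that the data $W_{\rm in}$ satisfy*
$$A^{-1}\langle y\rangle^{-\delta/2}\le c/\bar c\le A\langle y\rangle^{b-\eta}, \tag{H}$$
*and that $\varepsilon=|j-\bar j|+\|W_{\rm in}-W[j]\|_\delta$ is small enough.*

*Then there is a scaling $g=1+O(\varepsilon)$ such that (3), with data $gW_{\rm in}$, has a unique classical solution $W$ on $\mathbb R^d\times[0,\infty)$. Let $j(\tau)$ be the orbit of $gj$, and let $w=W-W[j(\tau)]$.*

1. *We have $|j(\tau)-\bar j|+\|w(\tau)\|_{\delta'}\le C\varepsilon e^{-\lambda\tau}$.*
2. *Each of $\tilde\pi$, $\tilde v/c$ and $\tilde\sigma$ varies by at most $C\varepsilon$ along any particle path. In (R), the quantity*
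$$\sup\big(|\log(c/\bar c)|+c^{-1}|\tilde v|+|\partial_s\tilde\pi|+c^{-1}|\partial_s\tilde v|+|\partial_s\tilde\sigma|\big)$$
*remains $O(\varepsilon)$ if it is $O(\varepsilon)$ initially.*
3. *Regularity persists. If $R^{-\nu}|w|_i$ lies in $\mathcal X$ on bounded balls initially, it does so for all $\tau$. Here $i\ge k$ and $\nu=M$; in (R) one may also take $\nu=M+1$. Data in $C^\infty$ give a $C^\infty$ solution.*
4. *The original data implode at $x=0$, at a time $t_*=O(\varepsilon)$. That is, $\rho(0,t)\asymp(t_*-t)^{-dm}$, the flow is inward near $x=0$, and $(\rho,u,p)$ is locally bounded away from $(0,t_*)$.*

## 3. Proof of Theorem A

Note that $dc_0^2=\omega^2+d\omega/2$. Hence $\omega<\sqrt d\,c_0$, and in particular $\alpha<c_0$.

**Lemma 1.** *Let $e_1=1+\omega$, $e_2=\frac12\big((d+2)c_0+1-\omega\big)$ and $e_*=\min(e_1,e_2)$. Then*
$$2N(\kappa-c_0)\ge e_*\ge\tfrac{1+\omega}2 .$$
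*The quadratic $\Delta(n)=f(n\kappa)-\omega\mu_n$ has the root $2N$ and one negative root. For $n\ge0$ it has the sign of $n-2N$.*

*Proof.* Since $(d+2)c_0\ge2\sqrt d\,c_0>2\omega$, we have $e_2>(1+\omega)/2$. For $n\ge0$,
$$f(nc_0+e_*)-\omega\mu_n=2nc_0(e_*-e_2)+(e_*-e_1)(e_*+2\omega)\le0 .$$
Taking $n=2N$ gives $2Nc_0+e_*\le2N\kappa$. Thus $\Delta$ has leading coefficient $\kappa^2-c_0^2>0$, while $\Delta(0)<0$. ∎

**The equations.** Write $q=\kappa+\xi$ and $z=c^2/c_0^2$, and let a prime denote $\partial_s$. For steady radial fields, (4) reads
$$q\pi'=-\xi'-\big(d+\tfrac2\gamma\big)\xi,\qquad q\xi'+c^2\pi'=(1-\xi)(\omega+\xi)-\omega z,\qquad q\sigma'=-\tfrac2\gamma\xi .$$
This is equivalent to the last equation together with the planar system
$$(q^2-c^2)\,\xi'=q\big[\omega(1-z)+\xi(1-\omega-\xi)\big]+\big(d+\tfrac2\gamma\big)c^2\xi, \tag{8}$$
$$\frac{q\,z'}{2z}=-\alpha\xi'-(1+\omega)\xi. \tag{9}$$
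Insert (8) into (9), and use $\alpha(d+\frac2\gamma)-(1+\omega)=-\frac1\gamma$. The result is
$$-\frac{q(q^2-c^2)}{2}\,\frac{z'}z=\alpha\omega q(1-z)+\xi\Big[q^2-\frac{c^2}\gamma+q\big(\alpha+\omega(\kappa-\alpha)+(\omega-\alpha)\xi\big)\Big]. \tag{10}$$
In the strip $\Sigma=\{\xi>0,\ 0<z<1\}$ we have $q>\kappa>c_0>c$. Also $\kappa>\alpha$ and $\omega\ge\alpha$. So both terms on the right of (10) are positive in $\Sigma$.

**The origin.** A solution that is regular at $R=0$ has vanishing $s$-derivatives there. This forces $(\xi,z)=(0,1)$ at $R=0$.

The linearization of (8)–(9) at this point has a solution $(\xi,z-1)=e^{ns}(1,z_1)$ exactly when
$$\kappa z_1=-2\Big(\alpha+\frac{1+\omega}n\Big),\qquad (\kappa^2-c_0^2)\,n=-\omega\kappa z_1+\kappa(1-\omega)+\big(d+\tfrac2\gamma\big)c_0^2 .$$
Eliminating $z_1$ gives $\Delta(n)=0$. So the point is a saddle with unstable eigenvalue $2N$. The unstable eigenvector has $z_1<0$, so it points into $\Sigma$.

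By (T2), the orbits leaving the saddle are convergent power series in $e^{2Ns}=R^{2N}$. There is exactly one for each value of $\xi_N$. Integrating $q\sigma'=-2\xi/\gamma$ and using $c^2=e^{2\alpha\pi+\sigma}$ determines $\sigma$ and $\pi$. This proves uniqueness and item 1.

**The global orbit.** The orbit cannot leave $\Sigma$. Indeed, $z$ decreases by (10), the line $z=0$ is invariant, and (8) gives $\xi'>0$ when $\xi=0$ and $z<1$. Equation (8) also gives $\xi'<0$ for large $\xi$, uniformly in $z\in[0,1]$.

So the orbit is bounded and satisfies $q-c>\kappa-c_0$. It therefore exists and is analytic for all $s$. With Lemma 1, this proves item 3.

**Infinity.** For $s\ge0$, (10) bounds $z'/z$ above by a negative constant, so $z\to0$. Then (8) reads $q\xi'=(1-\xi)(\omega+\xi)+o(1)$. Since $\xi>0$, it follows that $\xi\to1$.

In the variables $(\xi-1,c)$ the system is analytic near the limit point, with linear part $-b\,\mathrm{Id}$. By (T2), $\xi-1$ and $c$ are convergent power series in $R^{-b}$ without constant term. Finally,
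$$(\log c)'=-b+O(R^{-b}),\qquad (\gamma\sigma/2)'=-\xi/q=-1/\beta+O(R^{-b}),$$
with convergent expansions. Integration gives item 2. ∎

We record the resulting bounds, valid for all $I$:
$$\bar c\asymp\langle y\rangle^{-b},\qquad |\Gamma^I\bar v|\le C_I\bar c,\qquad |\Gamma^IZ\bar\pi|+|\Gamma^IZ\bar\sigma|\le C_I. \tag{11}$$

## 4. Proof of Theorem B

**Triangular structure.** Expand (3) at the origin. The time derivative of the order-$n$ part is a sum of products of coefficients whose orders add up to $n$, divided by powers of $\varrho(0)$. So the ODE on jets is closed and commutes with truncation. For $n\ge1$, the equation for the order-$n$ part is linear once the lower orders are known.

The linearization at $\bar j$ is therefore block triangular. Its diagonal blocks are those of the affine state $(\varrho_0,-y,\frac12\omega\varrho_0R^2)$.

Perturb this state by $(\varrho_0\tilde\varrho,\tilde U,\omega\varrho_0\psi)$, of order $n$, with time dependence $e^{(r-n\kappa)\tau}$. Then (3) gives
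$$\begin{gathered} r\tilde\varrho+\operatorname{div}\tilde U=0,\qquad r\psi+y\cdot\tilde U+\tfrac\gamma2R^2\operatorname{div}\tilde U=0,\\ (r+\omega-1)\tilde U+\omega(\nabla\psi-\tilde\varrho\,y)=0.\end{gathered} \tag{12}$$

**The spectrum.** Eliminate $\tilde U$ by a Schur complement. The determinant of (12) is
$$(r+\omega-1)^{t_n}\det\big(f(r)-\omega\mathcal K\big),$$
where
$$\mathcal K(\tilde\varrho,\psi)=\big(\operatorname{div}X,\ y\cdot X+\tfrac\gamma2R^2\operatorname{div}X\big),\qquad X=\nabla\psi-\tilde\varrho\,y.$$
Here $t_n$ is the number of coefficients of $\tilde U$ minus the number of coefficients of $(\tilde\varrho,\psi)$. It equals $-1$, $0$, $\frac12(n+1)(n+4)$ for $d=1,2,3$.

Let $\Theta$ be a spherical harmonic of degree $l$, and put $\Lambda_l=l(l+d-2)$. Then $\operatorname{div}\nabla(R^{n+2}\Theta)=JR^n\Theta$, with $J=(n+2)(n+d)-\Lambda_l$. For $l=n,n-2,\dots\ge0$, the operator $\mathcal K$ acts on the span of $(R^n\Theta,0)$ and $(0,R^{n+2}\Theta)$ by
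$$\begin{pmatrix}-(n+d)&J\\[2pt] -1-\frac\gamma2(n+d)&\ n+2+\frac\gamma2J\end{pmatrix}.$$
The eigenvalues $\mu^-_{n,l}\le0<\mu^+_{n,l}$ of this matrix are the roots of
$$\mu^2-\big(\mu_n-\tfrac\gamma2\Lambda_l\big)\mu-\Lambda_l .$$
For $l=n+2$ only $\psi$ occurs, and the eigenvalue is $n+2$.

Let $d_l$ be the dimension of the space of harmonics of degree $l$. When $d=1$, this means $d_0=d_1=1$ and $d_l=0$ otherwise. We have shown that the eigenvalues of the order-$n$ block are the numbers $r-n\kappa$, where $r$ is a root of
$$\Pi_n(r)=(r+\omega-1)^{t_n}\big(f(r)-\omega(n+2)\big)^{d_{n+2}}\prod_{l=n,n-2,\dots\ge0}\ \prod_\pm\big(f(r)-\omega\mu^\pm_{n,l}\big)^{d_l}. \tag{13}$$

**Orders $n\ge2N$.** We have $\mu_n>n+2$. If $\Lambda_l=0$, then $\mu^+_{n,l}=\mu_n$. If $\Lambda_l>0$, the quadratic takes the value $\Lambda_l(\frac\gamma2\mu_n-1)>0$ at $\mu_n$, so $\mu^+_{n,l}<\mu_n$.

For $n\ge2N$, Lemma 1 gives $f(n\kappa)\ge\omega\mu_n>0$, and hence $n\kappa>\max(0,1-\omega)$. Consequently, whenever $\mu$ is real and $\omega\mu<f(n\kappa)$, both roots of $f(r)=\omega\mu$ have real part less than $n\kappa$.

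So every eigenvalue of order $n\ge2N$ is stable, except for a simple zero at $n=2N$, $l=0$. It follows that $\mathcal S$ has codimension $\mathfrak u+3$, with $\mathfrak u$ given by the formula in (7). The upper bound in (7) holds because the $(2N-1)$-jets have dimension at most $C(d)N^d$.

**The scalings are transverse to $\mathcal S$.** Let $G_i=\partial_{g_i}(g\bar j)$ at $g=1$. In the coordinates $(\tilde\varrho,\tilde U,\psi)$, the order-zero parts of $G_1,G_2,G_3$ are
$$(1,0,\tfrac12R^2),\qquad (0,-y,R^2),\qquad 0 .$$
By (12), the order-zero parts of $G_1$ and of $dG_1+(1+\omega)G_2$ are eigenvectors, with eigenvalues $0$ and $1+\omega$. So a combination of the $G_i$ that lies in the stable subspace must be a multiple of $G_3$.

Dilations commute with the flow, so $G_3$ lies in the kernel of the linearization. It is nonzero because $\xi_N\neq0$. Thus the $G_i$ are independent modulo the stable subspace.

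Hence $(g,j)\mapsto g^{-1}j$, for $j\in\mathcal S$, is an embedding near $(1,\bar j)$. So $\mathcal M$ is a manifold of codimension $\mathfrak u$. The same argument on $2N$-jets gives the bound on $|g-1|$.

**Item 1.** Repeat the construction on $(2N-1)$-jets, using only $g_1$ and $g_2$. This gives a manifold $\mathcal M'$, again of codimension $\mathfrak u$. On these jets, dilations fix the equilibrium and so preserve its stable manifold. Therefore truncation maps $\mathcal M$ into $\mathcal M'$. The preimage of $\mathcal M'$ is a manifold of the same dimension as $\mathcal M$, so the two coincide near $\bar j$.

**Item 2.** On radial jets of even order $n$, the determinant of (12) is $r(f(r)-\omega\mu_n)$. The radial jets of order zero form an invariant three-dimensional space, with eigenvalues $0$, $1+\omega$ and $-2\omega$. Its stable curve and the two scalings fill a neighbourhood of the equilibrium in this space. That neighbourhood lies in $\mathcal M'$, which proves the first claim.

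The jets in item 2 form a subspace invariant under the flow and the scalings. On it, the largest stable eigenvalue is $-2\omega$ at order $0$ and $-2N\kappa$ at order $2N$. At order $2i>2N$ it is $-2i(\kappa_N-\kappa_i)$. Lemma 1, applied for each $N$, shows that $\kappa_i$ is strictly decreasing. The second claim follows.

**Item 3.** Let $N=1$, and suppose that $\omega\le1$ or $d=1$. The roots of $\Pi_0$ with nonnegative real part are:

* $0$ and $1+\omega$;
* $1-\omega$, with multiplicity $d(d-1)/2$;
* the positive root of $f(r)=2\omega$, with multiplicity $d_2=d(d+1)/2-1$.

Their number is $d^2+1$. If $d=1$, then $\Pi_1=r(f(r)-\omega\mu_1)$ contributes one root, because $\Delta(1)<0$. So $\mathfrak u=1$.

In the other four cases, (2) gives the following values.

| $(d,\gamma)$ | $\omega$ | $\kappa$ | $f(\kappa)/\omega$ | $d_3$ |
|---|---|---|---|---|
| $(3,\frac53)$ | $1$ | $\sqrt{47/12}$ | $47/12$ | $7$ |
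| $(3,\frac75)$ | $3/5$ | $3/2$ | $11/4$ | $7$ |
| $(2,2)$ | $1$ | $2$ | $4$ | $2$ |
| $(2,\frac53)$ | $2/3$ | $(1+\sqrt{321})/12$ | $(159-\sqrt{321})/48<3$ | $2$ |

In each case $\kappa>1$. So a factor $f(r)-\omega\mu$ of $\Pi_1$ contributes one root if $\mu\ge f(\kappa)/\omega$, and none otherwise. We have $\mu^-_{1,1}\le0$ and $\mu^+_{1,1}\ge\gamma(d+2)+2-d>4$. The remaining eigenvalue is $3$. Hence
$$\mathfrak u=d^2-1+d+d_3\mathbf 1_{\{f(\kappa)\le3\omega\}}=11,\ 18,\ 5,\ 7. \qquad ∎$$

## 5. Proof of Theorem C

### Step 0. The approximate solution

Choose $g$ by Theorem B. By (T1), $|j(\tau)-\bar j|\le C\varepsilon e^{-\lambda\tau}$. Put $\hat W=W[j(\tau)]$, with sound speed $\hat c$.

The residual of $\hat W$ in (3) is a smooth function of $(j,y)$, supported in $R\le1$. It vanishes for $j=\bar j$, and its $M$-jet at $y=0$ is zero. So the residual $-F$ of $\hat W$ in (4) satisfies
$$|\Gamma^IF|\le C_I\Phi,\qquad \Phi=\varepsilon e^{-\lambda\tau}R^{M+1}\mathbf 1_{R\le1}. \tag{14}$$

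The scaled data satisfy (H) with $2A$ in place of $A$. They also satisfy $\|w(0)\|_\delta\le C\varepsilon$. To see this, write
$$w(0)=\big(gW_{\rm in}-gW[j]\big)+\big(gW[j]-W[gj]\big).$$
The scaling translates $s$, adds constants to $\pi$ and $\sigma$, and multiplies $v$ and $c$ by $g_2$. So the first term has norm $O(\varepsilon)$.

The second term vanishes for $g=1$ and has zero jet. Its size $|\cdot|_k$ is therefore $O(\varepsilon R^{M+1})$ for $R\le1$. For $R\ge1$, (11) and (H) bound it by $C\varepsilon(1+\bar c/c)\le C\varepsilon R^{\delta/2}$.

### Step 1. The bootstrap

For large $L$ we solve (4) on the compact region
$$\Omega_L=\{0\le\tau\le L/v_*,\ \ -L+v_*\tau\le s\le L\},$$
where $v_*$ is a large constant. All norms are taken over the time slices of $\Omega_L$. Assume that, up to some time,
$$\|w\|_\delta\le\varepsilon_1\quad\text{and (H) holds with }3A. \tag{15}$$
Here $\varepsilon\ll\varepsilon_1\ll1$. The constants $C$ below do not depend on $L$, $v_*$, $\varepsilon$ or $\varepsilon_1$.

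Let $k'=\lfloor(k+1)/2\rfloor$. Then
$$|w|_{k'}\le C\langle y\rangle^{3\delta}\|w\|_\delta . \tag{16}$$
This is immediate in (R). In (G) we have $k'\le k-2$, and we use $H^2\subset L^\infty$ on unit pieces of the cylinder. This bounds $k-2$ derivatives of $\tilde\pi$ and $\tilde\sigma$ by $C\langle y\rangle^\delta\|w\|_\delta$. In particular $|\Gamma^Jc^{-1}|\le C\langle y\rangle^{2\delta}c^{-1}$ for $|J|\le2$. The same embedding, applied to $c^{-1}\Gamma^I\tilde v$, then gives (16).

From (11), (15) and (16) we obtain
$$c+\hat c+\hat c^2/c\le C\langle y\rangle^{-\eta+\delta/2},\qquad |v|+|Zv|+c+|Zc|\le C\langle y\rangle^{-\eta/2}. \tag{17}$$
Put $\ell=\log(c/\hat c)=\alpha\tilde\pi+\tilde\sigma/2$. Since $|c-\hat c|\le\max(c,\hat c)|\ell|$, we also have $|v-\bar v|+|c-\bar c|\le C\varepsilon_1$. By (6) and (17), the slowest radial wave speed $\vartheta=\beta+\theta\cdot v-c$ satisfies
$$\vartheta\ge\kappa-c_0-C\varepsilon_1>0,\qquad \vartheta\ge\beta-C\langle y\rangle^{-\eta/2}. \tag{18}$$

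Take $v_*$ larger than the bound for $\beta+|v|+c$ given by (17). Then no wave enters $\Omega_L$ through either side, so $\Omega_L$ is a domain of determinacy. Extend the data from a slice and apply (T3). This gives a solution in $\Omega_L$, which continues as long as (15) holds.

### Step 2. One system for all derivatives

Subtract the equations for $W$ and $\hat W$. With $D$ the material derivative of $W$,
$$\begin{aligned}
D\tilde\pi+Z\cdot\tilde v&=-\tilde v\cdot\big(Z\hat\pi+(1+\tfrac2\gamma)\theta\big)+F_1,\\
D\tilde v+(1+\omega)\tilde v+c^2Z\tilde\pi&=-\tilde v\cdot Z\hat v-(\theta\cdot v)\tilde v-(\theta\cdot\tilde v)\hat v-(c^2-\hat c^2)\big(Z\hat\pi+\tfrac2\gamma\theta\big)+F_2,\\
D\tilde\sigma&=-\tilde v\cdot\big(Z\hat\sigma+\tfrac2\gamma\theta\big)+F_3 .
\end{aligned}$$
Call the right sides $S_1,S_2,S_3$. For $|I|\le k$ put
$$Y_I=(a,\zeta,h)=(\Gamma^I\tilde\pi,\ c^{-1}\Gamma^I\tilde v,\ \Gamma^I\tilde\sigma).$$
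Applying $\Gamma^I$ and using (5), we get
$$Da+cZ\cdot\zeta=E_1,\qquad D\zeta+cZa=E_2,\qquad Dh=E_3, \tag{19}$$
where
$$\begin{aligned}
E_1&=\Gamma^IS_1-[\Gamma^I,v\cdot Z]\tilde\pi-\zeta\cdot Zc,\\
E_2&=c^{-1}\big(\Gamma^IS_2-[\Gamma^I,v\cdot Z]\tilde v-[\Gamma^I,c^2]Z\tilde\pi\big)+\big(\alpha Z\cdot v+(1+\alpha)\theta\cdot v\big)\zeta,\\
E_3&=\Gamma^IS_3-[\Gamma^I,v\cdot Z]\tilde\sigma .
\end{aligned}$$
The constant $1+\omega$ has cancelled. This is why all the coefficients decay at infinity.

**Lemma 2.** *The source $E=(E_1,E_2,E_3)$ satisfies*
$$|E|\le C\langle y\rangle^{-\eta/2}|w|_{|I|}+C\Phi\quad\text{everywhere}, \tag{20}$$
$$|E+BY_I|\le C(R+\varepsilon_1)|w|_{|I|}+C\Phi\quad\text{for }R\le1, \tag{21}$$
*where*
$$B(a,\zeta,h)=\Big(c_0\big(1+\tfrac2\gamma\big)\theta\cdot\zeta,\ \ (\omega-1)\zeta+c_0\big((2-\tfrac2\gamma)a+\tfrac2\gamma h\big)\theta,\ \ \tfrac{2c_0}\gamma\,\theta\cdot\zeta\Big).$$

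*Proof.* The terms containing $F$ are bounded by (14). In the other terms, substitute $v=\hat v+\tilde v$ and $c=\hat ce^{\ell}$, and expand by the Leibniz rule. For the undifferentiated difference, use $|c^2-\hat c^2|\le2\max(c,\hat c)^2|\ell|$.

By (11), which also holds for $\hat W$, each resulting term is at most $C(c+\hat c+\hat c^2/c)$ times a product of between $1$ and $k+1$ factors $|Y_J|$. The orders $|J|$ add up to at most $k+1$. So all factors but one have order at most $k'$, and the remaining one can be taken of order at most $|I|$.

Apply (16) to the low factors and (17) to the prefactor. Since $(3k+\frac12)\delta\le\eta/2$, this gives (20).

Now let $R\le1$. There $\hat W$ differs from the affine state by $O(R+\varepsilon)$, together with its $\Gamma$-derivatives. Also $|w|_{k'}\le C\varepsilon_1$. So, up to the error in (21), only the linearization of (4) at the affine state remains:
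$$\begin{aligned}
&(\partial_\tau+\kappa\partial_s)\tilde\pi+Z\cdot\tilde v+(1+\tfrac2\gamma)\theta\cdot\tilde v=0,\\
&(\partial_\tau+\kappa\partial_s)\tilde v+c_0^2Z\tilde\pi+(\omega-1)\tilde v+\tfrac{2c_0^2}\gamma(2\alpha\tilde\pi+\tilde\sigma)\theta=0,\\
&(\partial_\tau+\kappa\partial_s)\tilde\sigma+\tfrac2\gamma\theta\cdot\tilde v=0 .
\end{aligned}$$
This system commutes with every $\Gamma$. In the variables $(\tilde\pi,\tilde v/c_0,\tilde\sigma)$, its undifferentiated part is $B$. ∎

### Step 3. The weighted estimate

Let $K_0=(d+4)c_0+1+\omega$. With a large constant $C$, define
$$K=K_0+C(R+\varepsilon_1)\ \text{ for }R\le1,\qquad K=CR^{-\eta/2}\ \text{ for }R>1.$$

**The weight.** We first check that $K_0\le6e_*$. For $d\le3$ we have $\sqrt d\,c_0\le1+\omega$ and $d+4\le5\sqrt d$, so $K_0\le6e_1$. Also $6e_2-K_0=(2d+2)c_0+2-4\omega>0$, because $\omega<\sqrt d\,c_0$. Since $M\ge14N$, Lemma 1 now gives
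$$M(\kappa-c_0)-K_0\ge e_*\ge\tfrac{1+\omega}2. \tag{22}$$

Fix $\lambda'$ with $\lambda<\lambda'<\min\{\beta\delta',\frac{1+\omega}2\}$. Define $\varphi(s)>0$ by $\varphi(0)=1$ and $\varphi'=-\nu(s)\varphi$, where
$$\nu=M\ \text{ for }s<-s_0,\qquad \nu=\nu_1\ \text{ for }|s|\le s_0,\qquad \nu=\delta'\ \text{ for }s>s_0 .$$
We claim that the parameters can be chosen so that
$$\nu\vartheta\ge K+\lambda'\quad\text{everywhere}. \tag{23}$$
By (18) and (22), this holds for $|s|>s_0$ if $s_0$ is large and $\varepsilon_1$ is small. It holds for $|s|\le s_0$ if $\nu_1$ is large, because $K$ is bounded and $\vartheta$ is bounded below. The weight $\varphi$ is comparable to the weight in $\|\cdot\|_{\delta'}$.

**Setting (G).** Multiply (19) by $\varphi^2Y_I$ and integrate by parts. The divergence of a field $X\cdot Z$ with respect to $ds\,d\theta$ is $Z\cdot X-(d-1)\theta\cdot X$. The boundary terms have the favourable sign, since no wave enters $\Omega_L$. With the usual mollification at top order, we obtain
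$$\frac12\frac d{d\tau}\int\varphi^2|Y_I|^2\le\int\varphi^2\Big\{\Big(-\nu\vartheta+\frac{Z\cdot v-(d-1)\theta\cdot v}2\Big)|Y_I|^2+a\,\zeta\cdot Zc-(d-1)c\,a\,\theta\cdot\zeta+Y_I\cdot E\Big\}.$$
For $R>1$ we use (17) and (20). For $R\le1$, both $Z\cdot v-(d-1)\theta\cdot v$ and $Zc$ are $O(R+\varepsilon_1)$. By (21), the main part of the last two terms is
$$-(d+2)c_0\,a\,\theta\cdot\zeta-\tfrac{4c_0}\gamma\,h\,\theta\cdot\zeta-(\omega-1)|\zeta|^2\ \le\ K_0|Y_I|^2 .$$
Sum over $I$ and use (23). Since $\|\varphi\Phi\|_{L^2}\le C\varepsilon e^{-\lambda\tau}$, the quantity $\mathcal N=\big(\sum_I\int\varphi^2|Y_I|^2\big)^{1/2}$ satisfies
$$\mathcal N'\le-\lambda'\mathcal N+C\varepsilon e^{-\lambda\tau}.$$

**Setting (R).** Identify $\zeta$ and $E_2$ with their radial components, so that $Z\cdot\zeta=\partial_s\zeta+(d-1)\zeta$. By (19), the quantities $a\pm\zeta$ and $h$ are transported with speeds $\beta+\theta\cdot v\pm c$ and $\beta+\theta\cdot v$. All three speeds are at least $\vartheta$. The sources are $E_1-(d-1)c\zeta\pm E_2$ and $E_3$.

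Let $\mathcal N$ be the supremum of $\varphi\max(|a+\zeta|,|a-\zeta|,|h|)$ over the slice and over $|I|\le1$. We have $c_0(d+\frac2\gamma)+|\omega-1|+2c_0\le K_0$. So, by Lemma 2, each source multiplied by $\varphi$ is at most $K\mathcal N+C\varepsilon e^{-\lambda\tau}$.

Let $\mathcal B$ solve $\mathcal B'=-\lambda'\mathcal B+C\varepsilon e^{-\lambda\tau}$ with $\mathcal B(0)=\mathcal N(0)$. By (23), each weighted component $X$ satisfies, along its characteristic,
$$\frac d{d\tau}(|X|-\mathcal B)\le-(K+\lambda')(|X|-\mathcal B)+K(\mathcal N-\mathcal B).$$
Backward characteristics stay in $\Omega_L$. Hence
$$(\mathcal N-\mathcal B)_+(\tau)\le\sup K\int_0^\tau(\mathcal N-\mathcal B)_+ ,$$
and Gronwall's inequality gives $\mathcal N\le\mathcal B$.

In both settings we conclude that
$$\|w(\tau)\|_{\delta'}\le C\varepsilon e^{-\lambda\tau}. \tag{24}$$

### Step 4. Closing the bootstrap

Apply Step 3 also with $\delta'=\delta$ and a small rate $\lambda_0\in(0,\lambda]$. This gives $\|w\|_\delta\le C\varepsilon e^{-\lambda_0\tau}$, which improves the first half of (15).

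Since $3\delta\le\eta/2$, equations (16), (17), (19) and (20) now give
$$|D(\tilde\pi,\tilde v/c,\tilde\sigma)|\le C\langle y\rangle^{-\eta/2}|w|_1+C\Phi\le C\varepsilon e^{-\lambda_0\tau}.$$
So these quantities vary by at most $C\varepsilon$ along particle paths. The same is then true of $\log(c/\bar c)=\ell+O(\varepsilon)$. In (R), the same bound applies to the sources of $a\pm\zeta$ and $h$ for $|I|=1$, along their own characteristics.

By (18), $R$ increases along particle paths. Both inequalities in (H) become weaker as $R$ increases. Hence (H) holds with $2Ae^{C\varepsilon}<3A$, which improves the second half of (15).

The solution therefore exists on all of $\Omega_L$, with bounds independent of $L$. By (T3), every classical solution with the same data agrees with it there. The regions $\Omega_L$ exhaust $\{y\ne0,\ \tau\ge0\}$, so we may let $L\to\infty$.

Near the origin, (24) and the embedding of Step 1 give $|w|_1\le CR^M$. Thus $(\varrho,U,P)$ extends across $y=0$ as a classical solution. This proves existence, uniqueness, and items 1 and 2.

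### Step 5. Regularity and implosion

**Item 3.** No wave enters a ball $R\le R_1$, and $|w|_1$ is bounded on it. Let $|I|\le i$. On each unit piece of the cylinder within this ball, Moser's inequalities bound the $\mathcal X$-norm of $E$ by $C_i$ times that of $|w|_i+\Phi$. The computation of Step 3 with the weight $R^{-\nu}$, followed by Gronwall's inequality, gives a finite bound on every finite time interval.

For $C^\infty$ data, the Taylor jet of any order $M'>M$ solves the jet ODE for all time, because the added equations are linear. Use this jet in place of $j(\tau)$, on a small ball and a finite time interval. The same argument shows that the remainder and all its $\Gamma$-derivatives are $O(R^{M'})$. Since $M'$ is arbitrary, the solution is smooth.

**Item 4.** By item 1, $\varrho(0,\tau)\asymp1$, and $\theta\cdot v<0$ near $y=0$. This gives the rate of blowup and the inward flow.

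Along a particle path, $D\log|x|=\theta\cdot v$. By (17) and (18), this has bounded integral on any path starting in $R\ge1$. So bounded sets of $x$ are reached only from a bounded set of initial points.

By item 2, $|w|_0$ is therefore bounded on bounded sets of $x$, up to the time of blowup. By Theorem A, the exact self-similar solution is locally bounded away from the point of collapse. Hence so is the perturbed one. ∎

## 6. Comparison with the statements of [CSV]

**Profiles.** The profiles of [CSV] are
$$\bar V=m(\xi-1),\qquad \bar Q=m\bar c/\alpha,\qquad \bar H=m\,e^{\gamma\bar\sigma/2},$$
normalized by $m\xi_N=1$ and $\bar H(0)=1$. So Theorem A contains their Theorem 1.7 and its detailed form in their §2. In their units, (6) gives the lower bound $1/(4N)$ for the wave speeds. Their bound is $(1+\frac23\omega)/(4N(1+\omega))$.

**Radial stability.** Take setting (R), with $M=17N$ and $\eta=b$. Their $3(N-1)$ conditions are those of Theorem B(2).

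Their hypotheses make the Taylor coefficients small, and they make the Taylor remainder of $R\partial_R(\tilde V,\tilde Q,\tilde K)$ small relative to $R^{M+1}$. Here $K=\log H$. They also make $R\partial_R\tilde V/\bar Q$, $R\partial_R\tilde Q/\bar Q$ and $R\partial_R\tilde K$ uniformly small. Their conclusion at $\tau=0$ requires $\tilde V,\tilde Q\to0$ at infinity.

After integration, $c/\bar c-1$ and $\tilde v/c$ are uniformly small, while $\tilde\pi$ and $\tilde\sigma$ are small multiples of $1+\log\langle y\rangle$. So Theorem C applies. Item 1, with $\delta'=b-\frac12\min(1,b)$, gives their weighted decay. Their rate is admissible by Theorem B(2). Items 2 and 3 give their sharp bounds at infinity and the persistence of regularity. They allow a time-dependent scaling that converges; here a constant one suffices.

**General stability.** Take setting (G), with $k=2d+10$ and $\eta=1/(2\beta)$. Their pointwise hypotheses, which allow non-decaying densities, imply (H) once their small exponent $\delta_0$ is at most $\delta/2$.

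Their energy measures relative errors of $\rho^{\gamma-1}$ and of the exponential of the entropy, whereas our norm measures logarithms. Under those pointwise hypotheses, the chain rule, interpolation and Sobolev embedding compare the two norms up to powers $\langle y\rangle^{C\delta_0}$ or $\langle y\rangle^{C\delta}$. So the formulations differ only in the value of an arbitrarily small exponent in the weight at infinity. Their theorem asserts the result for some small exponent; Theorem C holds for every small $\delta$. The codimension is given by Theorem B.

**Data that are constant at infinity.** Suppose the data equal the profile for large $|x|$. On $L\le|x|\le2L$, interpolate them to the constant state $(\bar\rho(L),0,\bar p(L))$. Rescale so that $L$, $\bar\rho(L)$ and $\bar p(L)$ become $1$. By (11), the exterior data are then uniformly smooth, with density and pressure bounded below. The time interval of interest has length $O(L^{-b})$.

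For large $L$, (T3) solves this exterior problem up to $t_*$. By uniqueness in domains of determinacy, the result agrees near $|x|=L/2$ with the solution of Theorem C. The two solutions glue to an implosion from data that are constant outside a ball.
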